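\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[height=22cm,width=16.5cm,hmarginratio={1:1}]{geometry}
\usepackage{hyperref}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\newcommand{\stir}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title[The Virasoro-like algebra by a degree count]{The Virasoro-like Algebra of a Frobenius Manifold by a Degree Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
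Liu, Yang, Zhang and Zhou proved that the Virasoro-like operators of a Frobenius manifold, together with the identity, span a Lie algebra with universal structure constants. We give a short proof of their theorem. The operators are quantizations of the even derivatives of $x(x+1)\cdots(x+m)$, and the theorem follows by counting degrees of polynomials. We also obtain a closed formula for the structure constants and a direct proof of the genus-zero Virasoro-like constraints.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Consider a Frobenius manifold $M$ of dimension $l$, with flat metric $\eta$ and spectrum $(\mu,R)$ \cite{Du,DZ-norm}. Thus $\eta$ is an invertible symmetric matrix, $\mu={\rm diag}(\mu_1,\dots,\mu_l)$, and $R=R_1+R_2+\cdots$ is a finite sum, where
\begin{equation}\label{spectrum}
\mu\eta=-\eta\mu,\qquad R_s^T\eta=(-1)^{s+1}\eta R_s,\qquad [\mu,R_s]=sR_s .
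\end{equation}
Nothing else about $M$ is used before Section~\ref{section4}.

We start from the definitions of Dubrovin and Zhang~\cite{DZ-norm}. Let $t^{\alpha,j}$ ($1\le\alpha\le l$, $j\ge0$) be the time variables, let $\tilde t^{\alpha,j}=t^{\alpha,j}-\delta^{\alpha,1}\delta^{j,1}$, and let $\e\neq0$ be a parameter. Repeated upper and lower Greek indices are summed. The \emph{annihilation} and \emph{creation} operators are, respectively,
\[
a_{\alpha,j+1/2}=\e\frac{\p}{\p t^{\alpha,j}},\qquad
a_{\alpha,-j-1/2}=\e^{-1}(-1)^j\eta_{\alpha\beta}\tilde t^{\beta,j},\qquad j\ge0 .
\]
For $p\in\ZZ+\frac12$ we collect them in the row vector $a_p=(a_{1,p},\dots,a_{l,p})$. Then
\begin{equation}\label{heis}
[a_p\xi,a_q\zeta]=(-1)^{p-1/2}\delta_{p+q,0}\,\xi^T\eta\zeta,\qquad \xi,\zeta\in\CC^l .
\end{equation}
Put $\rho=\frac14\tr\bigl(\frac14-\mu^2\bigr)$ and
\begin{align*}
f(\la;\nu)&=\int_0^\infty z^{\nu-1}e^{-\la z}\sum_{p}a_pz^{p+\mu}z^R\,dz,\\
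G(\nu)&=-\frac1{2\pi}\left(e^{\pi iR}e^{\pi i(\mu+\nu)}+e^{-\pi iR}e^{-\pi i(\mu+\nu)}\right)\eta^{-1}.
\end{align*}
Here $\nu$ is generic, and the integral is taken term by term, by analytic continuation of $\int_0^\infty z^{s-1}e^{-\la z}dz=\Gamma(s)\la^{-s}$ and of its derivatives in~$s$. The \emph{regularized stress tensor} and its modes $L_m(\nu)$ are given by
\begin{equation}\label{stress}
T(\la;\nu)=-\frac12\no{\p_\la f_\alpha(\la;\nu)\,G^{\alpha\beta}(\nu)\,\p_\la f_\beta(\la;-\nu)}+\frac{\rho}{\la^2}
=\sum_{m\in\ZZ}\frac{L_m(\nu)}{\la^{m+2}},
\end{equation}
where the normal ordering moves annihilation operators to the right. For $m\ge-1$, the value of $L_m(\nu)$ at $\nu=0$ is the $m$th Virasoro operator of~$M$ \cite{DZ,EHX}. The next two statements are due to Liu, Yang, Zhang and Zhou~\cite{LYZZ}.

\begin{lemma}[\cite{LYZZ}]\label{indep}
For $m\ge-1$ the mode $L_m(\nu)$ is an even polynomial in $\nu$, of the form
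\[
L_m(\nu)=\sum_{k=0}^{[(m+1)/2]}L_{m,2k}\,\nu^{2k}.
\]
The coefficients $L_{m,2k}$ of all these polynomials, together with ${\rm id}$, form a linearly independent set.
\end{lemma}

The $L_{m,2k}$ are called the \emph{Virasoro-like operators}. The space spanned by them and ${\rm id}$ is denoted by ${\rm Vira}_{\rm like}$.

\begin{theorem}[{\cite[Theorem 1]{LYZZ}}]\label{main}
The space ${\rm Vira}_{\rm like}$ is closed under the commutator. For $m,n\ge-1$, $0\le k\le[(m+1)/2]$ and $0\le\ell\le[(n+1)/2]$, one has
\begin{align}
[L_{m,2k},L_{n,2\ell}]={}&\sum_{h=0}^{[(m+n+1)/2]}c_{m,2k,n,2\ell,2h}\,L_{m+n,2h}\notag\\
&-\frac l2\,\delta_{m,1}\delta_{n,-1}\delta_{k,1}\delta_{\ell,0}
+\frac l2\,\delta_{m,-1}\delta_{n,1}\delta_{k,0}\delta_{\ell,1},\label{bracket}
\end{align}
where the numbers $c_{m,2k,n,2\ell,2h}$ do not depend on $M$ and are zero for $h<k+\ell$.
\end{theorem}

The proof in~\cite{LYZZ}, which is the only one we know of, first determines the commutators with $L_{1,0}$ and $L_{1,2}$. This is done by generating-function identities for Stirling numbers, established for $R=0$ and then extended to general~$R$. The other commutators are reached by induction, using the Jacobi identity and the Virasoro relations.

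The proof given here treats all commutators and all $R$ at once, and needs no combinatorial identity, no induction and no prior knowledge of the Virasoro relations. Let $V$ be the linear span of the $a_{\alpha,p}$, and define linear maps $S,D\colon V\to V$, componentwise, by
\begin{equation}\label{SD}
Sa_p=a_{p+1},\qquad Da_p=a_p(p+\mu)+\sum_{s\ge1}a_{p-s}R_s .
\end{equation}
Write $(x)_r=x(x+1)\cdots(x+r-1)$ and $(x)_0=1$. Let $Q(X)$ be the quadratic operator that quantizes a linear map $X$, as defined in~\eqref{defQ} below.

\begin{proposition}\label{modes}
For every $m\ge-1$,
\[
L_m(\nu)=Q\bigl(S^m(D+\nu)_{m+1}\bigr)+\delta_{m,0}\,\rho .
\]
\end{proposition}

Expanding in $\nu$ therefore amounts to differentiating $(x)_{m+1}$. The derivatives of this polynomial form a basis of the polynomials of degree at most $m+1$, and $Q$ annihilates the terms coming from odd derivatives. So, apart from its constant terms, Theorem~\ref{main} reduces to a bound on the degree of one polynomial. With
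\[
P_{m,j}(x)=\frac1{j!}\,\p_x^j\,(x)_{m+1},\qquad 0\le j\le m+1,
\]
that polynomial is
\begin{equation}\label{defF}
F(x)=P_{m,2k}(x)P_{n,2\ell}(x+m)-P_{m,2k}(x+n)P_{n,2\ell}(x).
\end{equation}

The formalism that we use is well known. Getzler~\cite[Section 2]{Ge} proved the Virasoro relations by passing to symbols of quadratic operators and then computing a constant term, and our proof follows the same plan. Givental~\cite[Sections 2, 4 and 8]{Gi1} wrote the Virasoro operators, and the operators $L_{2k-1,2k}$ of Faber and Pandharipande~\cite{FP}, as quantized quadratic Hamiltonians. Up to conventions, $D$ and $S$ are his operators $l_0$ and $z$ in~\cite{Gi2}. Wang~\cite{W} used this description to compute iterated commutators between the two families. The commutation rule for the maps $S^mP(D)$ is that of differential operators on the circle, whose skew-adjoint subalgebras were studied by Kac, Wang and Yan~\cite{KWY}. Proposition~\ref{modes} is a compact form of the Gamma-function formula for $L_m(\nu)$ in~\cite{DZ-norm} (see \cite[Lemma 3]{LYZZ}), and we derive it directly from~\eqref{stress}. Our contribution is to identify all the Virasoro-like operators in this formalism, and to observe that Theorem~\ref{main} then becomes a degree count.

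The proof also gives the structure constants. Let $\nabla g(x)=g(x)-g(x-1)$, and define the Stirling numbers of the second kind by $(e^y-1)^j=j!\sum_s\stir sj y^s/s!$.

\begin{proposition}\label{constants}
With $F$ as in \eqref{defF} and $r=m+n+1$, we have for $0\le 2h\le r$
\begin{equation}\label{closed}
c_{m,2k,n,2\ell,2h}=\frac1{r!}\sum_{j=0}^{2h}(-1)^j\,j!\stir{2h}{j}\bigl(\nabla^{r-j}F\bigr)(0).
\end{equation}
For $m=2k-1$, $k\ge1$ and $h\ge k+\ell$, this number is
\begin{equation}\label{hodge}
c_{2k-1,2k,n,2\ell,2h}=2\binom{n+2k}{n+1}^{-1}\stir{2h-2\ell}{2k-1}\binom{2h}{2\ell}.
\end{equation}
\end{proposition}

As a further application, we reprove the constraints on the genus zero free energy $\F_0$ of a calibrated Frobenius manifold. They are used in~\cite{LRYZ} to construct integrable hierarchies.

\begin{theorem}[{\cite[Theorem 2]{LYZZ}}]\label{genus0}
Every Virasoro-like operator satisfies
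\[
e^{-\F_0/\e^2}L_{m,2k}\bigl(e^{\F_0/\e^2}\bigr)={\rm O}(1),\qquad \e\to0 .
\]
\end{theorem}

\noindent{\bf Organization of the paper.}
Section~\ref{section2} sets up the quantization and proves Proposition~\ref{modes}. Section~\ref{section3} contains the proofs of Lemma~\ref{indep} and Theorem~\ref{main}, followed by that of Proposition~\ref{constants}. Section~\ref{section4}, which is not needed for Theorem~\ref{main}, proves Theorem~\ref{genus0}.

\section{The modes of the regularized stress tensor}\label{section2}
This section recalls, with proofs, the facts about quadratic operators that we need, and then computes $L_m(\nu)$.

\subsection{Review on quadratic operators}
For a pair $I=(\alpha,p)$ write $a_I=a_{\alpha,p}$ and $a^I=a^{\alpha,p}=(-1)^{p-1/2}\eta^{\alpha\beta}a_{\beta,-p}$. By~\eqref{heis} we have $[a_I,a^J]=\delta_I^J$, so
\begin{equation}\label{expand}
u=\sum_I[u,a^I]\,a_I=\sum_I[a_I,u]\,a^I,\qquad u\in V.
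\end{equation}
All linear maps $X\colon V\to V$ below are \emph{banded}: $Xa_{\alpha,p}$ involves only those $a_{\beta,q}$ for which $|q-p|$ is at most a constant depending on~$X$. Such a map has a banded adjoint $X^*$, defined by $[Xu,v]=[u,X^*v]$. We have $X^{**}=X$ and $(XY)^*=Y^*X^*$. Define
\begin{equation}\label{defQ}
Q(X)=\frac12\sum_I\no{a^I\,(Xa_I)}=\frac12\sum_{I,J}[a_J,Xa_I]\,\no{a^Ia^J}.
\end{equation}
Since $X$ is banded, $Q(X)$ is a well-defined operator on polynomials in the $\tilde t^{\alpha,j}$.

\begin{lemma}\label{quant}
Let $X$ and $Y$ be banded.
\begin{enumerate}
\item[(a)] $Q(X^*)=-Q(X)$.
\item[(b)] $\frac12\sum_I\no{(Ya^I)(Xa_I)}=Q(XY^*)$.
\item[(c)] If $X^*=-X$ and $Y^*=-Y$, then $[u,Q(X)]=Xu$ for all $u\in V$, and the operator $[Q(X),Q(Y)]-Q([Y,X])$ is a scalar.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $[a_J,X^*a_I]=-[a_I,Xa_J]$, while $\no{a^Ia^J}$ is symmetric in $I,J$. For (b), substitute $Ya^I=\sum_J[Y^*a_J,a^I]\,a^J$ and sum over $I$ using~\eqref{expand}. For (c), the Leibniz rule and~\eqref{expand} give
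\[
[u,Q(X)]=\frac12\sum_I\bigl([u,a^I]\,Xa_I-[a_I,X^*u]\,a^I\bigr)=\frac12(X-X^*)u=Xu .
\]
Hence $[u,[Q(X),Q(Y)]]=YXu-XYu=[u,Q([Y,X])]$. An operator on polynomials that commutes with all the variables and all the partial derivatives is a scalar.
\end{proof}

\subsection{Computation of $L_m(\nu)$}
Assign to $a_{\alpha,p}$ the \emph{weight} $p+\mu_\alpha$. Write $D=D_0+N$, where $D_0a_p=a_p(p+\mu)$ and $Na_p=\sum_sa_{p-s}R_s$. The map $D_0$ multiplies a vector by its weight, and $S$ raises weights by~$1$ and commutes with~$N$. By~\eqref{spectrum}, $(R_s)^\alpha_\beta=0$ unless $\mu_\alpha=\mu_\beta+s$. Hence $N$ preserves weights and $N^l=0$.

The maps $S$, $D_0$ and $N$ are skew-adjoint. For $S$ this is the alternation of the sign in~\eqref{heis}. For $D_0$ and $N$ it follows from~\eqref{heis} and the identities $(p+\mu)\eta=-\eta(-p+\mu)$ and $(-1)^sR_s^T\eta=-\eta R_s$, respectively.

For a function $g$ holomorphic near the weights, let $g(D)=\sum_{j<l}g^{(j)}(D_0)N^j/j!$. This is the usual function of a matrix on each of the finite-dimensional weight spaces. It is banded, and the properties just listed give
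\begin{equation}\label{rules}
g(D)S^m=S^mg(D+m),\qquad g(D)^*=g(-D),\qquad S^*=-S .
\end{equation}
For $m\ge-1$ put $X_m(\nu)=S^m(D+\nu)_{m+1}$. By~\eqref{rules},
\begin{equation}\label{adj}
X_m(\nu)^*=(-1)^mS^m(-D-m+\nu)_{m+1}=-X_m(-\nu).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{modes}]
Let $\ba$ and $\ba^\vee$ be the row vectors whose components are the formal sums $\sum_pa_{\alpha,p}$ and $\sum_pa^{\alpha,p}$. Thus $\ba^\vee=-\sum_p(-1)^{p-1/2}a_p\eta^{-1}$. Banded maps act on such vectors term by term, and they commute with right multiplication by matrices.

Since $N\ba=\ba R$, we have $\sum_pa_pz^{p+\mu}z^R=z^{D_0}z^N\ba=z^D\ba$. Therefore
\[
f(\la;\nu)=\Gamma(D+\nu)\la^{-D-\nu}\ba,\qquad
\p_\la f(\la;\nu)=-\Gamma(D+\nu+1)\la^{-D-\nu-1}\ba .
\]
In the same way,
\[
\ba\,e^{\pm\pi iR}e^{\pm\pi i\mu}\eta^{-1}
=e^{\pm\pi iN}e^{\pm\pi iD_0}\sum_pe^{\mp\pi ip}a_p\eta^{-1}
=\pm i\,e^{\pm\pi iD}\ba^\vee ,
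\]
so that $\ba\,G(\nu)=\pi^{-1}\sin\bigl(\pi(D+\nu)\bigr)\ba^\vee$. By the reflection formula $\Gamma(x+1)\sin\pi x=-\pi/\Gamma(-x)$, we obtain $\p_\la f(\la;\nu)G(\nu)=Y\ba^\vee$ and $\p_\la f(\la;-\nu)=-W\ba$, where
\[
Y=\frac{\la^{-D-\nu-1}}{\Gamma(-D-\nu)},\qquad W=\Gamma(D-\nu+1)\la^{-D+\nu-1}.
\]
Insert this in~\eqref{stress} and write $a_{\alpha,q}=S^ma_{\alpha,p}$ with $m=q-p$. Lemma~\ref{quant}(b) and~\eqref{rules} give
\begin{align*}
T(\la;\nu)-\frac\rho{\la^2}
&=\frac12\sum_{m\in\ZZ}\sum_I\no{(Ya^I)(WS^ma_I)}=\sum_{m\in\ZZ}Q(WS^mY^*)\\
&=\sum_{m\in\ZZ}\la^{-m-2}\,Q\left(S^m\,\frac{\Gamma(D-\nu+m+1)}{\Gamma(D-\nu)}\right).
\end{align*}
The rearrangement is legitimate because $Y$ and $W$ are banded, so each monomial $\no{a_Ia_J}$ receives finitely many contributions. For $m\ge-1$ the argument of $Q$ is $X_m(-\nu)$. Finally, $Q(X_m(-\nu))=Q(X_m(\nu))$ by~\eqref{adj} and Lemma~\ref{quant}(a).
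\end{proof}

\section{The commutators of the Virasoro-like operators}\label{section3}
We now deduce Lemma~\ref{indep}, Theorem~\ref{main} and Proposition~\ref{constants}.

By Taylor's formula, $X_m(\nu)=\sum_{j=0}^{m+1}X_{m,j}\nu^j$ with $X_{m,j}=S^mP_{m,j}(D)$. Equation~\eqref{adj} says that $X_{m,j}$ is skew-adjoint for even $j$ and self-adjoint for odd~$j$. Lemma~\ref{quant}(a) and Proposition~\ref{modes} therefore give
\begin{equation}\label{dict}
Q(X_{m,j})=0\quad(j\text{ odd}),\qquad L_{m,2k}=Q(X_{m,2k})+\delta_{m,0}\delta_{k,0}\,\rho .
\end{equation}
Note that $P_{m,j}$ has degree exactly $m+1-j$.

\begin{proof}[Proof of Lemma~\ref{indep}]
The first assertion has just been shown. Suppose that a finite sum $\sum\gamma_{m,k}L_{m,2k}$ is a scalar, and put $g_m=\sum_k\gamma_{m,k}P_{m,2k}$. Lemma~\ref{quant}(c) gives $\sum_mS^mg_m(D)=0$. The $m$th term raises weights by $m$, so each $g_m(D)$ is zero. As $D$ has infinitely many eigenvalues, $g_m=0$. Hence all the $\gamma_{m,k}$ vanish.
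\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By~\eqref{rules},
\[
[X_{n,2\ell},X_{m,2k}]=S^{m+n}F(D),
\]
with $F$ as in~\eqref{defF}. The two products in~\eqref{defF} have the same leading term, so
\[
\deg F\le m+n+1-2(k+\ell).
\]
Since $\deg P_{m+n,j}=m+n+1-j$, there is a unique expansion
\begin{equation}\label{Fexp}
F=\sum_{j=0}^{m+n+1}c_j\,P_{m+n,j},\qquad\text{and}\quad c_j=0\ \text{ for }j<2(k+\ell).
\end{equation}
(For $m=n=-1$ we have $F=0$ and the sum is empty.) Set $c_{m,2k,n,2\ell,2h}=c_{2h}$. These numbers vanish for $h<k+\ell$, and their definition does not involve~$M$. By Lemma~\ref{quant}(c) and~\eqref{dict},
\begin{equation}\label{kappa}
[L_{m,2k},L_{n,2\ell}]=\sum_hc_{2h}\,Q(X_{m+n,2h})+\kappa
\end{equation}
for some scalar $\kappa$, which remains to be found.

Grade the polynomial ring by $\deg\tilde t^{\alpha,j}=-j-\frac12-\mu_\alpha$. Since $\eta_{\alpha\beta}=0$ unless $\mu_\alpha+\mu_\beta=0$, an element of $V$ of weight $w$ is an operator of degree~$w$, and $a^I$, $a_I$ have opposite weights. So $Q(X_{m,j})$ is homogeneous of degree $m$, and $\kappa$ is homogeneous of degree $m+n$. If $m+n\ne0$, then $\kappa=0$ and \eqref{kappa} is~\eqref{bracket}. If $m=n=0$, then $k=\ell=0$ and both sides of~\eqref{bracket} vanish. By antisymmetry, we are left with $m=1$, $n=-1$, $\ell=0$.

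In this case, apply~\eqref{kappa} to the polynomial $1$ and set $\tilde t=0$. The right-hand side gives~$\kappa$. On the left, only terms with two annihilation operators acting on terms with two creation operators contribute. Now $a^{\alpha,p}$ is an annihilation operator exactly when $p<0$, and $N$ lowers the index $p$ of $a_{\alpha,p}$. So, by~\eqref{defQ}, the operator $L_{-1,0}=Q(S^{-1})$ has no term with two annihilation operators, and its part with two creation operators is $\frac1{2\e^2}\eta_{\alpha\beta}t^{\alpha,0}t^{\beta,0}$. The part of $L_{1,2k}$ with two annihilation operators comes from $p=-\frac12$, does not involve $N$, and equals
\[
-\frac{\e^2}2\sum_{\alpha,\beta}P_{1,2k}\bigl(\mu_\alpha-\tfrac12\bigr)\,\eta^{\alpha\beta}\frac{\p^2}{\p t^{\alpha,0}\p t^{\beta,0}} .
\]
Thus $\kappa=-\frac12\tr P_{1,2k}\bigl(\mu-\frac12\bigr)$. For $k=0$ we have $P_{1,0}=x(x+1)$, $F=2x$ and $\kappa=2\rho$, so the right-hand side of~\eqref{kappa} is $2L_{0,0}$. For $k=1$ we have $P_{1,2}=1$, $F=0$ and $\kappa=-l/2$. Both results agree with~\eqref{bracket}.
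\end{proof}

\begin{proof}[Proof of Proposition~\ref{constants}]
We have $\nabla=1-e^{-\p_x}$ and $\nabla(x)_s=s\,(x)_{s-1}$. Newton's interpolation formula therefore reads
\[
F=\sum_{j=0}^r\frac{(\nabla^{r-j}F)(0)}{(r-j)!}\,(x)_{r-j}
=\frac1{r!}\sum_{j=0}^r(\nabla^{r-j}F)(0)\,\bigl(1-e^{-\p_x}\bigr)^j(x)_r .
\]
By~\eqref{Fexp}, $c_{2h}$ is the coefficient of $\p_x^{2h}(x)_r/(2h)!$, which proves~\eqref{closed}. If $m=2k-1\ge1$, then $P_{m,2k}=1$, and $(x)_{n+1}=\frac{(n+1)!}{r!}\nabla^m(x)_r$. Since $m$ is odd,
\[
F=\bigl(e^{m\p_x}-1\bigr)P_{n,2\ell}
=\frac{(n+1)!}{r!}\Bigl(\bigl(e^{\p_x}-1\bigr)^m+\bigl(e^{-\p_x}-1\bigr)^m\Bigr)\frac{\p_x^{2\ell}}{(2\ell)!}\,(x)_r .
\]
Taking the same coefficient gives~\eqref{hodge}.
\end{proof}

\begin{remark}
In the arXiv text of \cite[Proposition 4]{LYZZ}, formula~\eqref{hodge} appears with $(2k)!$ in place of the factor~$2$. The two agree for $k=1$. For $k\ge2$, the relation $[L_{2k-1,2k},L_{0,0}]=(2k-1)L_{2k-1,2k}$ confirms the factor~$2$. The Virasoro operators of the Hodge partition function in \cite[Theorem 3]{LYZZ} are computed by iterating this formula, so each $B_{2k_j}$ in their expression should read $2B_{2k_j}/(2k_j)!$.
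\end{remark}

\section{The constraints in genus zero}\label{section4}
In this last section we prove Theorem~\ref{genus0} by adapting Givental's proof of the genus zero Virasoro constraints~\cite{Gi2}. The only property of $P_{m,2k}$ that it needs is $\deg P_{m,2k}\le m+1$.

We first recall the definition of $\F_0$ from \cite{Du,DZ-norm}. Let $v^1,\dots,v^l$ be flat coordinates. Let $C_\gamma$ and $\mathcal U$ be the matrices of multiplication by $\p_\gamma=\p/\p v^\gamma$ and by the Euler field, so that $C_\gamma^T\eta=\eta C_\gamma$. A calibration provides a matrix series $\Phi(z)=\sum_{i\ge0}\Phi_i(v)z^i$, with $\Phi_0$ the identity matrix, such that
\begin{gather}
\Phi(-z)^T\eta\,\Phi(z)=\eta,\qquad \p_\gamma\Phi=zC_\gamma\Phi,\label{phi1}\\
z\p_z\Phi+\Phi\Bigl(\mu+\sum_sR_sz^s\Bigr)=(z\,\mathcal U+\mu)\Phi .\label{phi2}
\end{gather}
Let $\tilde t^{\,i}$ be the column vector with entries $\tilde t^{\alpha,i}$. Then
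\[
\F_0=\frac12\sum_{i,j\ge0}(\tilde t^{\,i})^T\Omega_{ij}\,\tilde t^{\,j},\qquad\text{where}\quad
\sum_{i,j\ge0}\Omega_{ij}w^iz^j=\frac{\Phi(w)^T\eta\,\Phi(z)-\eta}{z+w}.
\]
Here $v$ is evaluated at the topological solution, which is the power series in the $t^{\alpha,i}$, $i\ge1$, determined by
\begin{equation}\label{EL}
\sum_{i\ge0}\Phi_i(v)\,\tilde t^{\,i}=0 .
\end{equation}
By~\eqref{phi1} we have $\p_\gamma\Omega_{ij}=\Phi_i^T\eta\,C_\gamma\Phi_j$. So~\eqref{EL} shows that the dependence of $v$ on the times does not contribute to the first derivatives of $\F_0$. That is, $\p\F_0/\p t^{\alpha,j}$ is the $\alpha$th entry of $\sum_i(\tilde t^{\,i})^T\Omega_{ij}$.

\begin{proof}[Proof of Theorem~\ref{genus0}]
Define a linear map $\psi$ from $V$ to functions of the times by
\[
\psi(a_{\alpha,j+1/2})=\frac{\p\F_0}{\p t^{\alpha,j}},\qquad
\psi(a_{\alpha,-j-1/2})=(-1)^j\eta_{\alpha\beta}\tilde t^{\beta,j}.
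\]
For any linear map $\chi$ of this kind, let $\hat\chi(z)$ be the row vector $\sum_p\chi(a_p)z^{p-1/2}$. Put $\varphi=\psi\circ X_{m,2k}$. By~\eqref{defQ} and~\eqref{dict}, the expression in the theorem equals $\e^{-2}H+{\rm O}(1)$, where
\[
H=\frac12\sum_I\psi(a^I)\varphi(a_I)=-\frac12\Res_{z=0}\hat\psi(-z)\,\eta^{-1}\hat\varphi(z)^T .
\]
Each monomial of $H$ involves finitely many times. So it suffices to prove that $H=0$ when $t^{\alpha,i}=0$ for all large~$i$, and we assume this from now on.

We have
\[
\hat\psi(z)=\sum_i(\tilde t^{\,i})^T\Bigl((-1)^iz^{-i-1}\eta+\sum_j\Omega_{ij}z^j\Bigr).
\]
The expression in parentheses is the coefficient of $w^i$ in $\Phi(w)^T\eta\,\Phi(z)/(z+w)$, expanded in nonnegative powers of~$w$. Hence $\hat\psi=b\,\Phi$, with the Laurent polynomial
\[
b(z)=\sum_{s\ge0}(-1)^sz^{-s-1}\Bigl(\sum_i\Phi_i\,\tilde t^{\,i+s}\Bigr)^T\eta .
\]
The term $s=0$ vanishes by~\eqref{EL}, so $\deg_zb\le-2$.

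Suppose that $\hat\chi=g\,\Phi$ for a row vector $g$ of Laurent polynomials. Then~\eqref{SD} and~\eqref{phi2} give $\widehat{\chi\circ S}=z^{-1}g\,\Phi$ and
\[
\widehat{\chi\circ D}=z\p_z\hat\chi+\hat\chi\Bigl(\tfrac12+\mu+\sum_sR_sz^s\Bigr)
=\Bigl(z\p_zg+g\bigl(\tfrac12+\mu+z\,\mathcal U\bigr)\Bigr)\Phi .
\]
So $S$ lowers $\deg_zg$ by $1$, and $D$ raises it by at most~$1$. It follows that $\hat\varphi=\tilde b\,\Phi$ with $\deg_z\tilde b\le-2-m+(m+1)=-1$. By~\eqref{phi1},
\[
\hat\psi(-z)\,\eta^{-1}\hat\varphi(z)^T=b(-z)\,\eta^{-1}\,\tilde b(z)^T .
\]
This has degree at most $-3$ in $z$, so its residue is zero and $H=0$.
\end{proof}

\end{document}
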